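\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\re}{\mathrm{e}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\ito}{\int_{\Omega}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\one}{\mathbf{1}}

\title{\bf A Short Proof of the Multiplicity of Doubly Periodic Non-Abelian Chern--Simons Vortices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
{\bfseries Abstract.}
Han and Tarantello proved that the rank 2 self-dual Chern--Simons system has two doubly periodic solutions when the coupling $\kappa>0$ is small, one of which tends to the principal embedding vacuum as $\kappa\to0$, and has no solution when $\kappa$ exceeds an explicit bound. We give a short non-variational proof of the whole theorem. We let the strength of the vortices vary and use one subharmonic function to show that the solutions near the vacuum stay separated from all the others. A Leray--Schauder degree count then yields both solutions at once. With one more application of the maximum principle, the proof gives two solutions in every rank.
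\end{quote}

\section{Introduction}

Self-dual Chern--Simons theories describe planar vortices which carry both electric charge and magnetic flux. By the method of Taubes \cite{taubes}, their construction amounts to solving elliptic equations with exponential terms and point sources. For the abelian model of \cite{hkp,jw}, a doubly periodic solution was found by Caffarelli and Yang \cite{cy} and a second one by Tarantello \cite{t96}; the book \cite{tbook} surveys the subject.

For Dunne's non-Abelian model \cite{dunne}, planar topological solutions are due to Yang \cite{yang}. Multiple periodic solutions were obtained by Nolasco and Tarantello \cite{nt} for $SU(3)$, and by Han and Tarantello \cite{ht} for all groups of rank 2. In higher rank, one periodic solution is constructed in \cite{hy,hly}, and a second one in \cite{ht2} for $SU(N+1)$ with $3\le N\le5$. These works on the periodic problem share one scheme. The integral constraints are solved for the mean values of the unknowns. The reduced functional is shown to be coercive by the Moser--Trudinger inequality, and a test function keeps its minimizer off the boundary of the admissible set. For the second solution, one checks local minimality and the Palais--Smale condition and applies the mountain pass theorem.

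Our aim is to prove the theorem of \cite{ht} with none of these steps, and without using any existence result for the abelian model. We multiply the sources by a parameter $t\ge0$. At $t=0$ the vacuum is the only solution and is nondegenerate, while for large $t$ there is no solution. The main point is that a weighted sum of the functions $\re^{u_i}-1-u_i$ is subharmonic away from the vortices. It follows that, for small $\kappa$ and $0\le t\le1$, no solution meets a certain fixed hyperplane. Degree theory then places a solution on each side of this hyperplane at $t=1$.

Several ingredients have precedents. The maximum principle argument in Proposition \ref{pr1} is that of \cite{ht}, and the integral identities \eqref{int} are the constraints of \cite{cy,nt,ht}. Comparing a vanishing total degree with a nonzero local degree is a known way to find a second solution. J.~Han and Song \cite{hs}, following \cite{hl}, do this for a scalar equation, with an a priori bound like our Lemma \ref{lem1}, and Li, Sun and Yang \cite{lsy} do it on finite graphs. In \cite{hs,lsy} the local degree comes from an order interval or a local minimum containing a first solution found beforehand. Testing the equation with $1-\re^u$ is a familiar device in the abelian theory, and $1+u-\re^u$ serves as a change of unknown for a generalized abelian model in \cite{hs}. What we add is the separation argument of Lemmas \ref{lem2} and \ref{lem3}, which gives the local degree for the system directly. It also yields a second solution in every rank, including the cases $N\ge6$ left open in \cite{ht2}; to our knowledge this is new.

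\section{The elliptic system and statement of the main results}

Let the gauge group have a semisimple Lie algebra of rank $r$, with Cartan matrix $K$. Dunne's ansatz takes the gauge field in the Cartan subalgebra, with real components $A^i_\mu$, and the Higgs field in the span of the simple ladder operators, with complex components $\phi^i$. With $\partial_-=\partial_1-\ri\partial_2$, $A^i_-=A^i_1-\ri A^i_2$ and $F^i_{12}=\partial_1A^i_2-\partial_2A^i_1$, the static self-dual equations are \cite{dunne,ht}
\begin{equation}\label{sd}
\partial_-\phi^i+\ri\sum_jK_{ij}A^j_-\phi^i=0,\qquad
F^i_{12}=\frac{2}{\kappa^2}|\phi^i|^2\Big(v^2-\sum_jK_{ij}|\phi^j|^2\Big),
\end{equation}
where $v>0$ is the symmetry breaking scale. The equations of the opposite sign are obtained through $(\phi,A)\mapsto(\bar\phi,-A)$. The components $A^i_0$ are determined by the Gauss law $\kappa F^i_{12}=J^i_0$, in which $J^i_0$ is a fixed nonzero multiple of $|\phi^i|^2\sum_jK_{ij}A^j_0$.

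Let $\Omega$ be the flat torus defined by a lattice in $\mathbb{R}^2$. We impose the 't~Hooft boundary conditions: each lattice translation changes the fields by a gauge transformation
\begin{equation}\label{gauge}
A^i_\mu\mapsto A^i_\mu+\partial_\mu\omega_i,\qquad \phi^i\mapsto\re^{-\ri\sum_jK_{ij}\omega_j}\phi^i .
\end{equation}
The fluxes, charges and energy are $\Phi_i=\ito F^i_{12}\ud x$, $Q_i=\ito J^i_0\ud x$ and $E=v^2\sum_i\Phi_i$. The principal embedding vacuum is given by
\[
|\phi^i_{(0)}|^2=v^2R_i,\qquad R_i=\sum_j(K^{-1})_{ij}>0 .
\]
We prescribe lists $Z_i=\{p_{i,1},\dots,p_{i,N_i}\}$ of points of $\Omega$, with repetitions allowed, and put $Z=\bigcup_iZ_i$ and $\bN=(N_1,\dots,N_r)$.

\begin{theorem}[Han--Tarantello]\label{th1}
Let $K=\left(\begin{smallmatrix}2&-a_{12}\\-a_{21}&2\end{smallmatrix}\right)$ be the Cartan matrix of a semisimple Lie algebra of rank $2$, and let $N_1,N_2\ge1$. For all small $\kappa>0$, equations \eqref{sd} with the 't~Hooft boundary conditions have two gauge-distinct solutions with the following properties.

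(i) The zeros of $\phi^i$, counted with multiplicity, are given by $Z_i$, and $|\phi^i|<|\phi^i_{(0)}|$ in $\Omega$.

(ii) $\Phi_i=2\pi(K^{-1}\bN)_i$, $\;Q_i=\kappa\Phi_i$ and $E=2\pi v^2\sum_{i,j}(K^{-1})_{ij}N_j$.

(iii) For one of the two solutions, $|\phi^i|\to|\phi^i_{(0)}|$ as $\kappa\to0$, a.e.\ and in $L^p(\Omega)$ for $1\le p<\infty$.

\noindent Moreover:

(iv) There is no solution with these zeros when
\[
\kappa>v^2\sqrt{\frac{|\Omega|}{4\pi(\det K)\max\left\{\frac{2N_1+a_{12}N_2}{2(a_{12}+2)^2},\frac{2N_2+a_{21}N_1}{2(a_{21}+2)^2}\right\}}}\,.
\]
\end{theorem}

\begin{remark}
Both $K$ and its transpose occur in the reduction in \cite{ht}. We use throughout the order of indices that leads to the elliptic system studied there; our hypotheses are invariant under transposition. The factor $v^2$ in (iv), which comes from \eqref{subst} below, is misprinted as $v$ in the arXiv version of \cite{ht}.
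\end{remark}

Products and exponentials of vectors will be taken componentwise, and $\one=(1,\dots,1)$. Set
\begin{equation}\label{subst}
|\phi^i|^2=v^2R_i\re^{u_i},\qquad \lambda=\frac{4v^4}{\kappa^2},\qquad M_{ij}=K_{ij}R_j ,
\end{equation}
so that $M\one=\one$, and define
\[
\bff=\bff(\bu)=M(\re^{\bu}-\one),\qquad \bg(\bu)=M(\re^{\bu}\bff).
\]
By the first equation in \eqref{sd}, $\phi^i$ is locally an antiholomorphic function times a smooth nonvanishing factor, and $\Delta u_i=-2\sum_jK_{ij}F^j_{12}$ away from its zeros. The second equation therefore gives
\begin{equation}\label{sys}
\Delta u_i=\lambda g_i(\bu)+4\pi\sum_{j=1}^{N_i}\delta_{p_{i,j}}\quad\text{on }\Omega,\qquad i=1,\dots,r .
\end{equation}
As in \cite{ht}, for $r=2$ we allow a general matrix $K=\left(\begin{smallmatrix}a&-b\\-c&d\end{smallmatrix}\right)$. Then
\begin{equation}\label{M}
M=\begin{pmatrix}1+\beta&-\beta\\-\gamma&1+\gamma\end{pmatrix},\qquad
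\beta=\frac{b(a+c)}{ad-bc},\qquad\gamma=\frac{c(b+d)}{ad-bc},
\end{equation}
and \eqref{sys}, once expanded, is the system of \cite[Theorem 2]{ht}.

\begin{theorem}[Han--Tarantello]\label{th2}
Let $a,d>0$ and $ad-bc>0$, with either $b,c>0$ or $b=c=0$. Suppose that $K^{-1}\bN$ has positive entries, as is the case when $N_1,N_2\ge1$.

1. All solutions of \eqref{sys} obey $\re^{u_1}<1$ and $\re^{u_2}<1$ in $\Omega$.

2. A solution can exist only if
\[
\lambda\ge\frac{16\pi(ad-bc)}{|\Omega|}\max\left\{\frac{dN_1+bN_2}{a(b+d)^2},\frac{cN_1+aN_2}{d(a+c)^2}\right\}.
\]

3. There is $\lambda_0>0$ such that \eqref{sys} has at least two solutions for every $\lambda>\lambda_0$. For one of them, $\re^{u_i}\to1$ as $\lambda\to+\infty$ for each $i$, locally uniformly in $\Omega\setminus Z$ and in $L^p(\Omega)$ for $1\le p<\infty$.
\end{theorem}

The locally uniform convergence is slightly stronger than the a.e.\ convergence stated in \cite{ht}. The decoupled case $b=c=0$, quoted there from \cite{t96}, needs no separate treatment here. The same proof will give the following.

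\begin{theorem}\label{th3}
Let $K$ be the Cartan matrix of a semisimple Lie algebra of any rank, and suppose that $K^{-1}\bN$ has positive entries. Then part 3 of Theorem \ref{th2} holds for \eqref{sys}.
\end{theorem}

We recall how Theorem \ref{th1} follows from Theorem \ref{th2} by the construction of \cite{taubes}. Lift a solution $\bu$ to $\mathbb{R}^2=\mathbb{C}$, and choose an entire function $h_i$ whose zeros are the lattice translates of $Z_i$, with multiplicity. Then $s_i=\frac12u_i-\ln|h_i|$ is smooth. The fields defined by
\[
\phi^i=|\phi^i_{(0)}|\,\re^{s_i}\,\overline{h_i},\qquad \sum_jK_{ij}(A^j_1,A^j_2)=(\partial_2s_i,-\partial_1s_i)
\]
solve \eqref{sd}, with $F^i_{12}=-\frac\lambda2R_i\re^{u_i}f_i$. The Gauss law gives smooth periodic $A^i_0$, because $F^i_{12}$ contains the factor $|\phi^i|^2$. A lattice translation multiplies $h_i$ by $\re^{\chi_i}$ with $\chi_i$ entire, and so acts as \eqref{gauge} with $\sum_jK_{ij}\omega_j=\operatorname{Im}\chi_i$. Since $|\phi^i|$ is gauge invariant, different solutions $\bu$ give gauge-distinct fields. Now (i), (iii) and (iv) follow from parts 1, 3 and 2 of Theorem \ref{th2}, and (ii) follows from \eqref{int} below with $t=1$.

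\section{Existence of two doubly periodic solutions}

Until Section \ref{anyrank} we work under the hypotheses of Theorem \ref{th2}. A bar over a real function denotes its mean on $\Omega$. Constants $C>0$ depend only on $\Omega$, $K$ and the lists $Z_i$.

Let $G$ be the Green function of the torus: $\Delta G=\delta_0-1/|\Omega|$ and $\overline G=0$. It is smooth away from $0$, and near $0$ it differs from $\frac1{2\pi}\ln|x|$ by a smooth function. In particular $G$ is integrable and bounded above. For $\psi\in L^1(\Omega)$ we have, in the sense of distributions,
\begin{equation}\label{green}
\psi-\overline\psi=G*\Delta\psi .
\end{equation}
Put $u^0_i=4\pi\sum_jG(\cdot-p_{i,j})$. For $t\ge0$ we look for $\bw\in X=C(\Omega;\mathbb{R}^r)$ such that
\begin{equation}\label{St}
\Delta\bw=\lambda\bg(\bu)+\frac{4\pi t}{|\Omega|}\bN,\qquad\text{where }\ \bu=t\bu^0+\bw .
\end{equation}
This is \eqref{sys} with the sources multiplied by $t$. For each $t$ the functions $\re^{tu^0_i}$ (equal to $1$ if $t=0$) are H\"older continuous, so solutions $\bw$ are of class $C^2$. Integrating \eqref{St} and applying $M^{-1}$, we get
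\begin{equation}\label{int}
-\lambda\ito\re^{u_i}f_i\ud x=4\pi t\,m_i,\qquad m_i:=(M^{-1}\bN)_i=\frac{(K^{-1}\bN)_i}{R_i}>0 .
\end{equation}

\begin{proposition}\label{pr1}
Every solution of \eqref{St} satisfies $u_i\le0$ and $16\pi t\,m_i\le\lambda M_{ii}|\Omega|$ for $i=1,2$. If $t>0$, then $u_i<0$.
\end{proposition}

{\bf Proof.}\quad Suppose that $\max_i\max_\Omega u_i$ is positive and is attained by $u_1$, say. At the maximum point $\re^{u_1}>1$ and $\re^{u_1}\ge\re^{u_2}$, so
\[
f_1=\re^{u_1}-1+\beta(\re^{u_1}-\re^{u_2})>0,\qquad f_1-f_2=(1+\beta+\gamma)(\re^{u_1}-\re^{u_2})\ge0 .
\]
Hence $\Delta u_1=\lambda\re^{u_1}f_1+\lambda\beta(\re^{u_1}f_1-\re^{u_2}f_2)>0$ there, which is impossible. Thus $u_1,u_2\le0$.

It follows that $f_i\ge M_{ii}(\re^{u_i}-1)$, and \eqref{int} gives
\[
4\pi t\,m_i\le\lambda M_{ii}\ito\re^{u_i}(1-\re^{u_i})\ud x\le\frac{\lambda M_{ii}|\Omega|}{4}.
\]
For $t>0$ this also shows that $u_i\not\equiv0$. Finally,
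\[
g_1=\big[(1+\beta)^2\re^{u_1}+\beta\gamma\re^{u_2}\big](\re^{u_1}-1)+\beta\big[(1+\beta)\re^{u_1}+(1+\gamma)\re^{u_2}\big](1-\re^{u_2}).
\]
Since $u_1\le\re^{u_1}-1\le0$, we obtain $\Delta u_1\ge C\lambda u_1$ on the connected set $\Omega\setminus Z_1$. The strong maximum principle gives $u_1<0$, and likewise $u_2<0$. $\square$

\medskip
From \eqref{M} we compute
\[
\frac{m_1}{M_{11}}=\frac{(ad-bc)(dN_1+bN_2)}{a(b+d)^2},\qquad
\frac{m_2}{M_{22}}=\frac{(ad-bc)(cN_1+aN_2)}{d(a+c)^2}.
\]
So Proposition \ref{pr1} with $t=1$ proves parts 1 and 2 of Theorem \ref{th2}.

\subsection{A priori estimates and a separating hyperplane}\label{est}

Let $(\rho_1,\rho_2)=(\gamma,\beta)$, or $(1,1)$ if $b=c=0$. The invertible matrix $M$ is self-adjoint for the scalar product $\langle\xi,\eta\rangle=\sum_i\rho_i\xi_i\eta_i$. From Proposition \ref{pr1} we shall use only the consequence
\begin{equation}\label{upper}
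\langle\one,\re^{\bu}-\one\rangle\le0\quad\text{in }\Omega .
\end{equation}
Our hyperplane will be $\{\ell=1\}$, where $\ell$ is the continuous linear form on $X$ given by
\[
\ell(\bw)=-\ito\langle\one,\bw\rangle\ud x=-\ito\langle\one,\bu\rangle\ud x .
\]

\begin{lemma}\label{lem1}
Fix $\lambda>0$. The solutions $(t,\bw)$ of \eqref{St} for which $t\ge1$ or $\ell(\bw)\le1$ form a bounded subset of $[0,\infty)\times X$.
\end{lemma}

{\bf Proof.}\quad By \eqref{upper}, the quantities $\re^{u_i}$, $|\bff|$ and $|\bg|$ are at most $C$. Hence \eqref{int}, \eqref{green} and Jensen's inequality give, in turn,
\[
t\le C\lambda\ito\re^{u_i}\ud x\le C\lambda,\qquad \|w_i-\overline{w}_i\|_\infty\le C\lambda,\qquad \overline w_i=\overline u_i\le C .
\]
It remains to bound $\overline w_i$ from below. If $\ell(\bw)=-|\Omega|\sum_j\rho_j\overline w_j\le1$, this follows from the upper bounds on the $\overline w_j$. If $t\ge1$, we insert $u_i\le\overline w_i+C\lambda$ in the first inequality and get $1\le C\lambda\re^{\overline w_i+C\lambda}$. $\square$

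\medskip
We now introduce the functions
\[
P(\bu)=\sum_i\rho_i(\re^{u_i}-1-u_i),\qquad W(\bu)=\sum_i\rho_i\re^{u_i}f_i(\bu)^2 .
\]
Both are continuous and nonnegative on $\mathbb{R}^r$, and both vanish only at $\bu=0$. Since $\re^s-1-s\ge|s|-1$, we have $|\bu|\le C(1+P(\bu))$. For a solution of \eqref{St}, inequality \eqref{upper} gives
\begin{equation}\label{Pl}
0\le\ito P(\bu)\ud x\le\ell(\bw).
\end{equation}

\begin{lemma}\label{lem2}
Let $\bw$ solve \eqref{St} with $0\le t\le1$. Then $P(\bu)$ is subharmonic in $\Omega\setminus Z$, and
\begin{equation}\label{key}
\lambda\ito W(\bu)\ud x\le Ct,\qquad |\bu|\le C\big(1+\ell(\bw)+|\bu^0|\big)\quad\text{in }\Omega\setminus Z .
\end{equation}
\end{lemma}

{\bf Proof.}\quad As $M$ is self-adjoint, $\langle\re^{\bu}-\one,\bg(\bu)\rangle=\langle\bff,\re^{\bu}\bff\rangle=W(\bu)$. Therefore
\begin{equation}\label{identity}
\Delta P(\bu)=\sum_i\rho_i\re^{u_i}|\nabla u_i|^2+\lambda W(\bu)\ge0\quad\text{in }\Omega\setminus Z .
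\end{equation}
The function
\[
\psi=P(\bu)+t\langle\one,\bu^0\rangle=\langle\one,\re^{\bu}-\one-\bw\rangle
\]
is continuous on all of $\Omega$. With $\sigma=4\pi\langle\one,\bN\rangle/|\Omega|$, it satisfies $\Delta\psi+t\sigma\ge\lambda W(\bu)$ in $\Omega\setminus Z$.

A continuous function which is subharmonic in a punctured disc is subharmonic in the whole disc: add $\varepsilon\ln|x-p|$, where $p$ is the puncture, and let $\varepsilon\downarrow0$. Applying this locally to $\psi+t\sigma|x|^2/4$, we see that $\mu=\Delta\psi+t\sigma$ is a nonnegative measure on $\Omega$. Its total mass is $t\sigma|\Omega|$ and it dominates $\lambda W(\bu)\ud x$, which proves the first estimate.

Since $G$ has mean zero and is bounded above, \eqref{green} and \eqref{Pl} give
\[
\psi=\overline\psi+G*\mu\le\frac{\ell(\bw)}{|\Omega|}+C .
\]
The second estimate follows, because $|\bu|\le C(1+P(\bu))$ and $P(\bu)\le\psi+C|\bu^0|$. $\square$

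\begin{lemma}\label{lem3}
Let $\varepsilon(\lambda)$ be the supremum of $\ell(\bw)$ over all solutions of \eqref{St} with $0\le t\le1$ and $\ell(\bw)\le1$. Then $\varepsilon(\lambda)\to0$ as $\lambda\to+\infty$.
\end{lemma}

{\bf Proof.}\quad The pair $(t,\bw)=(0,0)$ is such a solution, so $\varepsilon(\lambda)\ge0$. Take any sequence $(t_n,\bw_n)$ of such solutions with $\lambda_n\to+\infty$. It suffices to show that $\ell(\bw_n)\to0$ along a subsequence.

By \eqref{key}, $W(\bu_n)\to0$ in $L^1(\Omega)$, hence a.e.\ along a subsequence, and $|\bu_n|\le C(2+|\bu^0|)\in L^1(\Omega)$. For a.e.\ $x$ the sequence $\bu_n(x)$ is thus bounded, and each of its limit points is a zero of $W$. So $\bu_n\to0$ a.e., and $\ell(\bw_n)=-\ito\langle\one,\bu_n\rangle\ud x\to0$ by dominated convergence. $\square$

\subsection{The degree count}\label{count}

We use the basic properties of the Leray--Schauder degree \cite{ls,deimling}. Let $U\subset X$ be bounded and open, and let $T:\overline U\to X$ be a compact map with no fixed point on $\partial U$. The integer $\deg(I-T,U,0)$ is additive in $U$ and vanishes if $T$ has no fixed point. It is constant along compact homotopies with no fixed point on $\partial U$. It equals $\pm1$ if $T$ has exactly one fixed point, is differentiable there, and $I-T'$ is injective at that point.

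By Lemma \ref{lem3}, there is $\lambda_0$ such that $\varepsilon(\lambda)<1$ for $\lambda>\lambda_0$. Fix such a $\lambda$. The solutions of \eqref{St} are the fixed points of
\[
T_t(\bw)=(1-\Delta)^{-1}\Big(\bw-\lambda\bg(t\bu^0+\bw)-\frac{4\pi t}{|\Omega|}\bN\Big).
\]
Here $\bg$ is a polynomial in the $\re^{u_i}$, and the $u^0_i$ are bounded above. So the expression in parentheses, as a map from $[0,\infty)\times X$ to $L^2$, is bounded on bounded sets. By dominated convergence it is continuous, also at $t=0$. Since $(1-\Delta)^{-1}:L^2\to H^2$ is bounded and $H^2$ embeds compactly in $X$, the family $T_t$ is a compact homotopy on bounded sets.

Choose an open ball $B\subset X$, centered at $0$, which contains all the $\bw$ of Lemma \ref{lem1}, and put
\[
U=\{\bw\in B:\ \ell(\bw)<1\}.
\]
By Lemma \ref{lem1}, there is no solution on $\partial B$ for $t\ge1$, and no solution at all for large $t$. Hence
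\begin{equation}\label{deg0}
\deg(I-T_1,B,0)=0 .
\end{equation}

For $0\le t\le1$, a solution in $\overline U$ lies in $B$ by Lemma \ref{lem1} and has $\ell(\bw)\le\varepsilon(\lambda)<1$. So there is no solution on $\partial U$. At $t=0$, \eqref{key} forces $W(\bu)\equiv0$, and the only solution is $\bw=0$. The equation $\bh=T_0'(0)\bh$ reads $\Delta\bh=\lambda M^2\bh$. It implies
\[
\ito\Big(\sum_i\rho_i|\nabla h_i|^2+\lambda\langle M\bh,M\bh\rangle\Big)\ud x=0,
\]
so that $\bh=0$. Consequently,
\begin{equation}\label{deg1}
\deg(I-T_1,U,0)=\deg(I-T_0,U,0)=\pm1 .
\end{equation}
By \eqref{deg0}, \eqref{deg1} and additivity, $T_1$ has a fixed point $\bw_\lambda\in U$ and another in $B\setminus\overline U$. These give two distinct solutions of \eqref{sys}.

It remains to find the limit of $\bu_\lambda=\bu^0+\bw_\lambda$. Let $\delta>0$ be smaller than the injectivity radius of $\Omega$. If $\operatorname{dist}(x,Z)>\delta$, the mean value inequality for the subharmonic function $P(\bu_\lambda)$ and \eqref{Pl} give
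\[
P(\bu_\lambda(x))\le\frac1{\pi\delta^2}\ito P(\bu_\lambda)\ud y\le\frac{\varepsilon(\lambda)}{\pi\delta^2}.
\]
Thus $\bu_\lambda\to0$ locally uniformly in $\Omega\setminus Z$ as $\lambda\to+\infty$. As $\re^{\bu_\lambda}$ is uniformly bounded by \eqref{upper}, it also tends to $\one$ in $L^p(\Omega)$ for $1\le p<\infty$. Theorem \ref{th2} is proved, and with it Theorem \ref{th1}. $\square$

\subsection{Gauge groups of higher rank}\label{anyrank}

{\bf Proof of Theorem \ref{th3}.}\quad The inverse of the Cartan matrix $K$ has nonnegative entries, so $R_i>0$. Also, there are $D_i>0$ for which $(D_iK_{ij})$ is symmetric and positive definite. With $\rho_i=D_iR_i$, the matrix $M$ is then self-adjoint and positive definite for $\langle\cdot,\cdot\rangle$. Apart from the choice of the weights $\rho_i$, Sections \ref{est} and \ref{count} used $r=2$ only to obtain \eqref{upper}. So it is enough to prove that inequality for every solution of \eqref{St}.

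The function $S=\langle\one,\re^{\bu}-\one\rangle$ is continuous on $\Omega$. Using $M\one=\one$, we find in $\Omega\setminus Z$ that
\[
\frac1\lambda\Delta S\ge\langle\re^{\bu},\bg(\bu)\rangle=\langle\bff+\one,\re^{\bu}\bff\rangle\ge\langle\re^{\bu},\bff\rangle
=\langle\re^{\bu}-\one,M(\re^{\bu}-\one)\rangle+S\ge S .
\]
Hence $\max\{S,0\}$ is subharmonic in $\Omega\setminus Z$, and therefore in $\Omega$, as in Lemma \ref{lem2}. It is thus constant, and $\Delta S\ge\lambda S$ excludes a positive constant. So $S\le0$. $\square$

\medskip
The proof of Lemma \ref{lem3} works with any fixed bound on $\ell$ in place of $1$. Since the second solution has $\ell>1$, it follows that $\ell\to+\infty$ along it as $\lambda\to+\infty$. The argument does not tell which vacuum this solution approaches, a question raised in \cite{ht}. Nor does it decide whether the Palais--Smale condition of \cite{ht2} holds for $N\ge6$.

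\end{document}
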